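\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{{\sf P}}
\begin{document}

\noindent{\Large\bf Exact statistics of plastic strains in a sliding CDW with random friction.}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
The stationary two-fluid equations of current conversion in a sliding Charge Density Wave are solved in the presence of quenched random friction, for a nonlinear sliding law and any monotone rate of phase slips. The joint distribution of the strain and the collective current, at any point of a sample of any length, is expressed through two solutions of linear diffusion equations. For all conversion mechanisms the influence of contacts decays exponentially, while the bulk stays deformed. At weak disorder, homogeneous nucleation and pinned dislocations lead to one parameter-free distribution of strains. It is found in closed form, together with its crossover towards the contacts.

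\vskip .2in
\noindent{\bf 1. INTRODUCTION.}
\vskip .1in

A sliding Charge Density Wave (CDW) exchanges charge with normal carriers by phase slips. The strain $q$ which drives them is resolved in X-ray [1] and multi-contact [2] experiments, and is described by the two-fluid theory of Brazovskii and Kirova [3,4]. For a uniform sample that theory gives three different tails of the contact strain. The tail is exponential for heterogeneous nucleation (HeteroN) of dislocation lines (DLs), it falls as $1/\ln x$ for homogeneous nucleation (HomoN), and it spans the whole sample when DLs are pinned. Apart from these tails the bulk is undeformed.

Later work added isolated macroscopic defects, within the linear conversion law [5], and the dynamics of individual DLs [6]; see [7] for reviews. It is also known that impurities exert a random static drag on a moving CDW [8], and that disorder forces phase slips at large scales [9]. To our knowledge the nonlinear conversion equations have not been solved with such a drag. The difficulty is that conditions are imposed at both contacts, so no Fokker--Planck equation can be integrated along the sample.

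We obtain the exact distribution for this problem, Eqs.~(\ref{marg}) and (\ref{joint}). We then show that any disorder makes all three tails decay at least exponentially, Eq.~(\ref{memory}), and leaves a bulk strain whose size is fixed by Eq.~(\ref{etaD}). For HomoN and for pinned DLs the weak disorder limit is given explicitly by Eqs.~(\ref{cross})--(\ref{tail}).

\vskip .2in
\noindent{\bf 2. RELATIONS VALID FOR ANY CONVERSION LAW.}
\vskip .1in

Let $\eta$ be the mismatch between the chemical potentials of the normal carriers and of the condensate. It measures the strain, $q=\pi N_F^i\eta/g$, where $N_F^i$ is the density of states and $g$ the normalized elastic modulus. With all quantities taken per chain, the stationary equations of [3], supplemented by a random part $\xi$ of the friction, are
\begin{equation}
\eta'={\cal F}(j_c)-\frac{j_{tot}-j_c}{\sigma_n}+\xi(x),\qquad j_c'=2{\cal R}(\eta,j_c).
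\label{bk}
\end{equation}
Here ${\cal F}$ is the friction force, ${\cal R}$ the phase slip rate and $\sigma_n$ the normal conductivity. The collective current $j_c$ vanishes at the contacts $x=0,L$. A single defect was described in [5] by the same kind of additive force. We take Gaussian white noise, $\langle\xi(x)\xi(x')\rangle=2D\delta(x-x')$, and denote its integral by $W$.

We suppose that ${\cal F}(0)=0$ and that $d{\cal F}/dj_c$ is nonnegative, bounded and Lipschitz. Thus the sliding threshold is rounded, however slightly. The force $v={\cal F}(j_c)-(j_{tot}-j_c)/\sigma_n$ increases with $j_c$ and can replace it:
\begin{equation}
\eta'=v+\xi,\qquad v'=\rho(\eta,v),\qquad v(0)=v(L)=-v_0 ,
\label{sys}
\end{equation}
where $\rho=2{\cal R}\,dv/dj_c$ and $v_0=j_{tot}/\sigma_n>0$.

Throughout, $\rho$ is locally Lipschitz, grows at most linearly in $|\eta|+|v|$, does not decrease with $\eta$, and vanishes at $\eta=0$. Its size is given by a continuous nondecreasing function $r\not\equiv0$ and two constants $K\ge1$, $v_1>0$:
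\begin{equation}
|\rho(\eta,v)|\ge r(|\eta|)\ \hbox{ for all }v,\qquad
|\rho(\eta,v)|\le K r(|\eta|)\ \hbox{ for }|v|\le v_1 .
\label{env}
\end{equation}
This covers the passive laws proposed in [3]:
\[
\hbox{HeteroN: } r\propto\eta;\qquad \hbox{HomoN: } r\propto e^{-\eta_0/\eta};\qquad
\hbox{local pinning: } r\propto\eta e^{-\eta_t/\eta};
\]
and collective pinning, where $r$ vanishes exactly for $\eta\le\eta_t$. An active term proportional to $|j_c|$ may be added if it obeys (\ref{env}) and saturates at large $|\eta|$. We fix some $h$ with $r(h)>0$, and define the scale $\eta_D$ as the unique root of
\begin{equation}
\eta_D^3\,r(\eta_D)=D^2 .
\label{etaD}
\end{equation}

\vskip .1in
{\it The exact distribution.}
Consider two solutions of the differential equations (\ref{sys}) with the same $\xi$. Their difference obeys $\Delta\eta'=\Delta v$, $\Delta v'=\alpha\Delta\eta+\beta\Delta v$, with locally bounded coefficients and $\alpha\ge0$. Suppose $\Delta\eta\ge0$ and $\Delta v\ge0$ at some point. Then to the right of it $\Delta\eta$ does not decrease and $\Delta v$ stays nonnegative, or positive if it was so. To the left the same holds with $-\Delta v$ in place of $\Delta v$.

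Fix $0<x<L$ and take all solutions obeying the left contact condition. The value $y=\eta(x)$ grows continuously with $\eta(0)$, with a slope of at least one. So at $x$ these solutions fill a continuous nondecreasing curve $v=v_l(y)$, defined for all $y$. The right contact likewise gives a continuous nonincreasing curve $v=v_r(y)$. A solution with a large enough $|\eta|$ at its contact keeps $|\eta|>h$ throughout the sample. Hence at large $|y|$ the sign of $v_l+v_0$ is that of $y$, and the sign of $v_r+v_0$ is opposite.

The curves therefore cross, at one point or along a horizontal segment. So the problem (\ref{sys}) has a solution, $v$ is unique, and $\eta$ is unique up to a constant. That constant is free only if $\rho$ is insensitive to $\eta$ along the whole profile, as in a short sample where all DLs stay pinned. In that case we choose the lowest solution.

The two curves depend on the disorder on opposite sides of $x$, so they are independent. Define
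\[
u_x(y,k)=\Pb\{v_l(y)>k\},\qquad s_{L-x}(y,k)=\Pb\{v_r(y)\le k\}.
\]
By the ordering of solutions, $v_r(y)\le k$ means that the trajectory launched from $(\eta,v)=(y,k)$ at $x$ arrives at the right contact with $v\ge-v_0$. Similarly, $v_l(y)>k$ means that it arrives at the left contact with $v<-v_0$. These are initial value problems. Hence $u$ and $s$ are the transition probabilities of the {\em linear} backward Kolmogorov equations
\begin{equation}
\begin{aligned}
\partial_t s&=(D\partial_y^2+k\partial_y+\rho(y,k)\partial_k)\,s, & s_{t=0}&={\bf 1}\{k\ge-v_0\},\\
\partial_t u&=(D\partial_y^2-k\partial_y-\rho(y,k)\partial_k)\,u, & u_{t=0}&={\bf 1}\{k<-v_0\},
\end{aligned}
\label{kolm}
\end{equation}
where $t$ is the distance to the contact.

The event $\eta(x)\le y$ coincides with $v_l(y)\ge v_r(y)$. Independence then gives
\begin{equation}
\Pb\{\eta(x)\le y\}=\int_{-\infty}^{\infty}u_x(y,k-0)\;d_k s_{L-x}(y,k).
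\label{marg}
\end{equation}
For the joint law, let $y_k$ be the least $y'$ with $v_r(y')\le k$, infinite values being allowed. Its distribution function is $s(y',k)$. The event $v(x)>k$ is the same as $\eta(x)<y_k$, and for finite $y_k$ it is the same as $v_l(y_k)>k$. So $\{\eta\le y,\ v\le k\}$ is obtained from $\{v_r(y)\le k,\ v_l(y)\ge v_r(y)\}$ by removing its part $\{-\infty<y_k\le y,\ v_l(y_k)>k\}$. Hence
\begin{equation}
\Pb\{\eta(x)\le y,\,v(x)\le k\}=\int_{k'\le k}u(y,k'-0)\,d_{k'}s(y,k')-\int_{y'\le y}u(y',k)\,d_{y'}s(y',k),
\label{joint}
\end{equation}
with $u=u_x$ and $s=s_{L-x}$. Wherever $u$ and $s$ are smooth, {\em the joint density of $\eta$ and $v$ is the Jacobian}
\[
\partial_yu\,\partial_ks-\partial_ku\,\partial_ys .
\]
No expansion in the disorder or in the nonlinearity has been made. Splitting a random extremal problem into independent left and right parts is a known device, used by Groeneboom [10] for Brownian motion with a parabolic drift.

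\vskip .1in
{\it Decay of the contact influence.}
Let $(\eta_t,v_t)$ be the trajectory launched to the right from $(y,k)$. Let $p_t(y,k)$ be the probability of $v_t\ge c$, or of $v_t>c$, for some $|c|\le v_0$. The function $s$ is of this form. So is $u$, after the replacements $k\to-k$ and $\rho(\eta,v)\to\rho(\eta,-v)$, which preserve our assumptions. We shall use the elementary formula
\begin{equation}
\Pb\{W(t)+kt\le-d\ \hbox{ for some }t>0\}=e^{-kd/D},\qquad k,d>0 .
\label{ruin}
\end{equation}

Fix $t_0>v_0/r(h)$. For all $t,t'\ge t_0$,
\begin{equation}
|p_t(y,k)-p_{t'}(y,k)|\le e^{hv_0/D}\,e^{-yk/2D},
\label{point}
\end{equation}
even if the two probabilities refer to different $c$ or to different types of inequality. Indeed, this is trivial for $yk\le2hv_0$. Otherwise take $y,k>0$, the negative case being symmetric. Then either $k>v_0$ or $y>2h$.

If $k>v_0$, then by (\ref{ruin}) the sum $y+kt+W(t)$ stays positive except with probability $e^{-yk/D}$. While it does, $\eta_t>0$ and $v_t\ge k>v_0$. If $y>2h$, the same sum stays above $h$ except with probability at most $e^{-yk/2D}$. While it does, $\eta_t>h$ and $v_t\ge r(h)t$. In both cases $p_t$ and $p_{t'}$ lie within $e^{-yk/2D}$ of 1, which proves (\ref{point}).

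Next we average $e^{-\eta_tv_t/2D}$. Let $\langle\cdots\rangle_0$ refer to the process in which $\eta_t=y+W(t)$ diffuses freely, while still $v'=\rho(\eta,v)$. By Girsanov's theorem the true process has the relative weight $\exp[\int v\,d\eta/2D-\int v^2dt/4D]$. The theorem applies because $|v_t|$ is bounded linearly by the running maximum of $|\eta|$ (the Bene\v{s} condition [11]). Since $\int v\,d\eta=\eta_tv_t-yk-\int\eta\rho\,dt$, we get
\begin{equation}
\big\langle e^{-\eta_tv_t/2D}\big\rangle=e^{-yk/2D}\Big\langle\exp\Big[-\int_0^t\frac{v^2+2\eta\rho}{4D}\,dt'\Big]\Big\rangle_0 .
\label{girs}
\end{equation}

The prefactor is compensated, uniformly in $k$, on the first unit of length. Let $\bar\eta=\max|\eta|$ and $m=\min|v|$ on that interval. Linear growth of $\rho$ and Gronwall's inequality give $|k|\le C(1+\bar\eta+m)$. Therefore $|yk|/2D-m^2/4D\le C(y)(1+\bar\eta)$, and $\bar\eta$ has all exponential moments.

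On the remaining length we drop $v^2$ and use $\eta\rho\ge|\eta|r(|\eta|)$. By the Feynman--Kac formula the average over this part is at most $\sup_\eta (e^{-(t-1)H}1)(\eta)$, where
\begin{equation}
H=-D\frac{d^2}{d\eta^2}+\frac{|\eta|\,r(|\eta|)}{2D}.
\label{H}
\end{equation}
The potential grows at least linearly, so $e^{-H}1$ is square integrable. Also $e^{-H}$ is bounded from $L^2$ to $L^\infty$, being dominated by the heat kernel. The supremum is thus at most $Ce^{-E_0t}$, where $E_0$ is the ground state energy of $H$.

Now apply (\ref{point}) at the point $(\eta_t,v_t)$ and use the Markov property:
\[
\sup_k|p_{t+t_0}(y,k)-p_{t+t'}(y,k)|\le C(y)e^{-E_0t}\qquad\hbox{for all }t'\ge t_0 .
\]
So $u_t$ and $s_t$ converge uniformly in $k$ to limits $u_\infty$ and $s_\infty$, which do not depend on the contact value of $v$. Strict and weak inequalities give the same limits. Hence these have no jumps in $k$, and the choice of the lowest solution is immaterial in the bulk.

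In $\Pb\{v_l(y)\ge v_r(y)\}$ we replace the two distributions by their limits, one at a time. This gives
\begin{equation}
\big|\Pb\{\eta(x)\le y\}-P_\infty(y)\big|\le C(y)\big(e^{-E_0x}+e^{-E_0(L-x)}\big),\qquad E_0>\frac{D}{3\eta_D^2}.
\label{memory}
\end{equation}
Here $P_\infty$ is (\ref{marg}) evaluated with $u_\infty,s_\infty$. The constant $C(y)$ is locally bounded in $y$ and independent of $x$ and $L$.

For the bound on $E_0$, note that the potential in (\ref{H}) is at least $D/2\eta_D^2$ for $|\eta|\ge\eta_D$. The corresponding square well has its lowest level at $\kappa^2D/\eta_D^2$, where $\cos\kappa=\sqrt2\,\kappa$, and $\kappa^2>1/3$. Thus {\em for every conversion law the contacts are forgotten exponentially, over a length below $3\eta_D^2/D$.}

\vskip .1in
{\it Size of the bulk strain.}
Comparing each of the two curves with the level $v=0$ gives
\begin{equation}
u_\infty(y,0)\,s_\infty(y,0)\le P_\infty(y)\le1-[1-u_\infty(y,0)][1-s_\infty(y,0)].
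\label{sand}
\end{equation}
Choose units in which $\eta_D=D=1$, so that $r(1)=1$.

Launch a trajectory from $y\ge1+b$, $k\ge0$, with $b>0$. As long as $\eta>1$ we have $v_t\ge t$ and $\eta_t\ge1+b+t^2/2+W(t)$. Use $t^2/2\ge\gamma t-\gamma^2/2$ with $\gamma^2=2b/3$. By (\ref{ruin}), the trajectory returns to $\eta=1$ with a probability of at most $\epsilon_b=\exp[-(2b/3)^{3/2}]$. Otherwise $v_t\to+\infty$. The mirror statement holds for $y\le-1-b$, $k\le0$, and both hold for leftward trajectories. Then (\ref{sand}) yields, in the bulk,
\begin{equation}
\Pb\{|\eta|>(1+b)\eta_D\}\le4\exp[-(2b/3)^{3/2}].
\label{upper}
\end{equation}

For the opposite bound suppose $KD/\eta_D\le v_1$. This is always so at weak disorder, and for any $D$ if $v_1=\infty$. Launch the trajectory from $(1/2,0)$ and consider the event
\[
W(t)\le1/4-(K+2)t\qquad\hbox{for }0\le t\le K+1 .
\]
Its probability is positive and depends only on $K$. On this event $\eta_t\le3/4-2t$ as long as $v\le K$. For $t\le1$, in turn, $v_t\le Kt$ as long as $\eta<1$. So both bounds hold up to $t=1$. After that $\eta<-1$ and $v'\le-1$. At $t=K+1$ we thus have $v\le0$ and $\eta<-3$, and from there $v_t\to-\infty$ with a probability of at least $1-\epsilon_2$.

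This bounds $1-s_\infty(1/2,0)$ from below, and in the same way $1-u_\infty(1/2,0)$. By (\ref{sand}) and the mirror argument,
\begin{equation}
\Pb\{\eta>\eta_D/2\}\ge c(K)>0,\qquad \Pb\{\eta\le-\eta_D/2\}\ge c(K).
\label{lower}
\end{equation}
Hence {\em the r.m.s.\ bulk value of $\eta$ equals $\eta_D$ up to factors which depend only on $K$, and not on the shape of the conversion law.}

\vskip .2in
\noindent{\bf 3. EXPLICIT SOLUTIONS AND LIMITING LAWS.}
\vskip .1in

As a check take the linear HeteroN model, $\rho=\eta/\lambda^2$. The combination $v+\eta/\lambda$ obeys a closed unstable linear equation, which gives
\[
s_\infty=\Phi\Big(\frac{y+\lambda k}{\sqrt{D\lambda}}\Big),\qquad
u_\infty=\Phi\Big(\frac{y-\lambda k}{\sqrt{D\lambda}}\Big),
\]
with $\Phi$ the normal distribution function. The Jacobian is a Gaussian with $\langle\eta^2\rangle=D\lambda/2=\eta_D^2/2$, in agreement with the direct Fourier solution. By linearity the mean profile remains the one found in [3].

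The other three laws are {\em steep}. By this we mean that for each $0<\varepsilon<1$, as $D\to0$,
\begin{equation}
\frac{r((1-\varepsilon)\eta_D)}{r(\eta_D)}\to0,\qquad
\eta_D\,\frac{r((1+\varepsilon)\eta_D)}{r(\eta_D)}\to\infty .
\label{steep}
\end{equation}
For collective pinning this holds because $\eta_D\to\eta_t$ and $r(\eta_D)\to0$. For HomoN and for local pinning the two ratios are exponentially small and large in $1/\eta_D$. For these two laws (\ref{etaD}) gives
\begin{equation}
\eta_D\sim\frac{\eta_0}{2\ln(1/D)}\qquad\hbox{and}\qquad\eta_D\sim\frac{\eta_t}{2\ln(1/D)},
\label{log}
\end{equation}
respectively.

Introduce the length $x_D=4\eta_D^2/D$ and the variables
\[
z=\frac{\eta+\eta_D}{2\eta_D},\qquad a=\frac{2\eta_Dv}{D},\qquad T=\frac t{x_D}.
\]
Then $dz=a\,dT+dw$ and $da/dT=8\rho/r(\eta_D)$, where $w$ is a Brownian motion of variance $2T$, the same for all $D$. Since $x_D^{-2}=r(\eta_D)/16\eta_D$, the condition (\ref{steep}) implies $x_D\to\infty$. Also $D/\eta_D\to0$, so a bounded $a$ means $v\to0$.

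We show that the fate of a trajectory is decided by its first exit from $0<z<1$. Fix $w$ and the initial values $z\in(0,1)$ and $a$. The free path $\tilde z=z+aT+w(T)$ leaves the interval at a finite $\tau$. Almost surely it passes strictly beyond the end point immediately afterwards. On any closed interval before $\tau$, Eqs.~(\ref{env}) and (\ref{steep}) give $da/dT\to0$, so there $|v|<v_0$ for small $D$.

Let the exit be at $z=0$. For a small $\delta>0$ choose $\varepsilon$ so that $\tilde z\le1-2\varepsilon$ on $[0,\tau+\delta]$, and $\tilde z\le-3\varepsilon$ on some interval $[T_0,T_1]\subset(\tau,\tau+\delta)$. While $z\le1-\varepsilon$, the slope $a$ can exceed its initial value only by $o(1)$. Hence $z\le\tilde z+o(1)$ up to $\tau+\delta$. Wherever $z\le-\varepsilon$ we have
\[
\frac{da}{dT}\le-M,\qquad M=\frac{8\,r((1+2\varepsilon)\eta_D)}{r(\eta_D)}\to\infty .
\]
So $z(T_1)\le-2\varepsilon$ for small $D$, and $a(T_1)\to-\infty$.

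There is a finite $N$, depending on $w$, such that $w(T)-w(T_1)<\varepsilon+N(T-T_1)$ for all $T>T_1$. Once $a(T_1)<-N$, it follows that
\[
z(T)\le-\varepsilon-M(T-T_1)^2/2\qquad\hbox{for all }T>T_1 .
\]
Because $M\eta_D\to\infty$, we have $\eta<-h$ beyond $T_1+\delta$. Because $x_D\to\infty$, one more interval $\delta$ brings $v$ below $-v_0$ for good. In the same way an exit at $z=1$ makes $v>v_0$ for all $T\ge\tau+3\delta$.

Since $\delta$ is arbitrary and $\tau$ has no atoms, we obtain
\[
u\to U_T(z,a),\qquad s\to1-U_T(1-z,a),\qquad 0<T\le\infty .
\]
Here $U_T(z,a)$ is the probability that a free path with drift $-a$ leaves through $z=1$ before $T$. It solves $\partial_TU=\partial_z^2U-a\partial_zU$, with $U=0$ at $T=0$ and at $z=0$, and $U=1$ at $z=1$. Thus
\begin{equation}
U_T=e^{-a(1-z)/2}\left[\frac{\sinh(az/2)}{\sinh(a/2)}+\sum_{n\ge1}\frac{(-1)^n\,2\pi n\sin\pi nz}{\pi^2n^2+a^2/4}\,e^{-(\pi^2n^2+a^2/4)T}\right].
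\label{U}
\end{equation}
This function falls continuously from 1 to 0 as $a$ grows, so the limit can be taken in (\ref{marg}). Let $D\to0$ with $x/x_D\to X$ and $(L-x)/x_D\to X'$, where $0<X,X'\le\infty$. Then {\em for all steep laws and all admissible sliding characteristics}
\begin{equation}
\Pb\{\eta(x)\le(2z-1)\eta_D\}\to-\int_{-\infty}^\infty U_X(z,a)\,\partial_aU_{X'}(1-z,a)\,da ,\qquad 0<z<1 .
\label{cross}
\end{equation}

For $X,X'\to0$ the free paths become straight lines. The two curves are then $a=-(1-z)/X$ and $a=-z/X'$, and they cross at $\eta=\eta_D(1-2x/L)$. This is the remnant gradient of [1,3], which now appears as the limit $L\ll x_D$.

In the bulk, $X=X'=\infty$, we have $s=(1-e^{-az})/(1-e^{-a})$ and $u=e^{-a(1-z)}s$. Integration by parts gives
\[
\int u\,\partial_as\,da=\frac{1-z}{2}\int_{-\infty}^\infty\frac{\sinh^2(az/2)}{\sinh^2(a/2)}\,da
=2(1-z)\sum_{n\ge1}\frac{z^2}{n^2-z^2}=(1-z)(1-\pi z\cot\pi z).
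\]
The sum comes from expanding $1/\sinh^2$ in exponentials. In terms of $Y=2z-1$,
\begin{equation}
P_\infty(Y\eta_D)\to\frac{1-Y}{2}+\frac\pi4\,(1-Y^2)\tan\frac{\pi Y}{2},\qquad |Y|<1 .
\label{law}
\end{equation}
The moments converge as well, by (\ref{upper}). Using $\int_0^1Y(1-Y^2)\tan(\pi Y/2)\,dY=12\zeta(3)/\pi^3$, we find
\begin{equation}
\frac{\langle\eta^2\rangle}{\eta_D^2}\to\frac53-\frac{12\zeta(3)}{\pi^2}\approx(0.453)^2 .
\label{var}
\end{equation}

Near one contact of a long sample, $X'=\infty$, the mean of the distribution (\ref{cross}) is
\[
\langle\eta\rangle=2\eta_D\int_0^1dz\int da\,(U_\infty-U_X)\,\partial_as .
\]
At large $X$ the term $n=1$ of (\ref{U}) dominates and the integral concentrates at $a=0$, where $\partial_as=z(1-z)/2$. With $\int_0^1z(1-z)\sin\pi z\,dz=4/\pi^3$ we get
\begin{equation}
\langle\eta(x)\rangle\sim\frac{16\,\eta_D}{\pi^{5/2}}\sqrt{\frac{\ell}{x}}\;e^{-x/\ell},\qquad
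\ell=\frac{4\eta_D^2}{\pi^2D},\qquad x\gg\ell .
\label{tail}
\end{equation}
In the same limit the potential in (\ref{H}) becomes a box of width $2\eta_D$, whose lowest level is $1/\ell$. So the rate $E_0$ in (\ref{memory}) is attained asymptotically by the steep laws.

The limiting profile is the one known in probability theory as the taut string, which provides an independent check. Inserting the bulk $u$ and $s$ into (\ref{joint}), we find that the slope exceeds $a$ with probability
\[
\int_0^1u\,\partial_zs\,dz=\frac{a-1+e^{-a}}{4\sinh^2(a/2)} .
\]
This is the distribution of slopes obtained by Lifshits and Podchishchailov [12] by another method. The same function describes the magnetization of the random field Ising chain [13]. Those works concern a rigid threshold and do not cover finite conversion rates.

\vskip .2in
\noindent{\bf 4. DISCUSSION AND CONCLUSIONS.}
\vskip .1in

The undeformed sliding state of [3] survives disorder only on average. If $\rho$ is odd in $\eta$, the symmetry $x\to-x$, $\eta\to-\eta$ makes the mean bulk strain vanish. The local strain is nevertheless of the order of $\eta_D$, because the random friction must be balanced by conversion going on everywhere in the sample.

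How fast this strain disappears with the disorder depends on the mechanism. It falls as $D^{1/2}$ for HeteroN, and only as $1/\ln(1/D)$ for HomoN and for local pinning of DLs. For collective pinning it does not disappear at all: the r.m.s.\ strain tends to $0.45$ of the threshold strain. The limits of a long sample and of weak disorder therefore do not commute.

The slow tails of the uniform theory are cut off at the length $\ell$. A flat mean profile in the bulk thus does not by itself single out HeteroN. The distribution of local satellite shifts is a sharper test, being Gaussian for linear HeteroN and given by (\ref{law}) for the steep laws. Conversely, a remnant gradient across the whole sample requires $\ell\gtrsim L/2$. With the values $\eta_t=0.24$~meV and $L=4$~mm quoted in [3], this suggests $D\lesssim10^{-2}$~meV$^2$/mm.

The results concern stationary states of the one-dimensional equations (\ref{bk}), with a random force that does not depend on the current. For a general law they reduce the problem to the linear equations (\ref{kolm}). Closed forms have been obtained for the linear law, and for the steep laws as $D\to0$, where we have not estimated the rate of approach to the limit.

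\vskip .2in
\noindent{\bf References}
\vskip .1in

\noindent
\begin{tabular}{rp{0.88\textwidth}}
1. & H. Requardt et al., Phys. Rev. Lett. {\bf 80}, 5631 (1998).\\
2. & T.L. Adelman et al., Phys. Rev. B {\bf 53}, 1833 (1996).\\
3. & S. Brazovski, N. Kirova, J. Phys. IV France {\bf 9}, Pr10-139 (1999); cond-mat/9910401.\\
4. & S. Brazovskii et al., Phys. Rev. B {\bf 61}, 10640 (2000).\\
5. & D. Rideau et al., Europhys. Lett. {\bf 56}, 289 (2001).\\
6. & S. Brazovskii, N. Kirova, Ann. Phys. {\bf 403}, 184 (2019); arXiv:1807.05512.\\
7. & S. Brazovskii, T. Nattermann, Adv. Phys. {\bf 53}, 177 (2004); P. Monceau, ibid. {\bf 61}, 325 (2012); M. Gao, Y. Wang, Z. Shi, arXiv:2612.36777.\\
8. & J. Krug, Phys. Rev. Lett. {\bf 75}, 1795 (1995); L.-W. Chen, L. Balents, M.P.A. Fisher, M.C. Marchetti, Phys. Rev. B {\bf 54}, 12798 (1996).\\
9. & S.N. Coppersmith, Phys. Rev. Lett. {\bf 65}, 1044 (1990).\\
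10. & P. Groeneboom, Probab. Theory Relat. Fields {\bf 81}, 79 (1989).\\
11. & I. Karatzas, S.E. Shreve, {\it Brownian Motion and Stochastic Calculus} (Springer, 1991), Sec.~3.5.\\
12. & M.A. Lifshits, A.A. Podchishchailov, arXiv:2411.04690.\\
13. & D.S. Fisher, P. Le Doussal, C. Monthus, Phys. Rev. E {\bf 64}, 066107 (2001).\\
\end{tabular}

\end{document}
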